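\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{statement}[equation]{}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\Ol}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Proj}{\mathbb P}
\newcommand{\f}{\varphi}

\title{Lifting fibrations from ample subvarieties\\ of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $Z$ be a smooth ample subvariety of a complex projective manifold $X$,
for instance the zero locus of a regular section of an ample vector bundle.
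We prove that if $\dim Z\ge 4$, then every morphism from $Z$ onto a curve
extends to $X$, whatever the codimension of $Z$ and whatever the fibers.
This fails for $\dim Z=3$ in every codimension $\ge2$. More generally, we
extend all morphisms of relative dimension $\ge3$ onto iterated curve
fibrations. The proofs rest on a criterion valid for every base: a morphism
with positive dimensional fibers, defined by the restriction of a line bundle
$L$ on $X$, extends if and only if $L$ is nef.
\end{abstract}

\section{Introduction}

To recover a projective manifold $X$ from a positive subvariety $Z$, one has
to know which structures on $Z$ come from $X$. The Lefschetz theorems answer
this for cohomology classes and line bundles. In classification problems the
structure that matters most is a morphism $\f:Z\to W$, and one asks whether
it can be {\sl lifted}, that is, extended to a morphism $X\to W$.

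Let $Z$ be the smooth zero locus, of the expected codimension $r$, of a
section of an ample vector bundle on $X$. More generally, let $Z$ be a smooth
ample subvariety of codimension $r$ in the sense of Ottem. Sommese \cite{So}
proved for $r=1$, and conjectured for all such zero loci, that $\f$ lifts if
\begin{equation}\label{sommese}
\dim Z-\dim W>r .
\end{equation}
This condition becomes more restrictive as the codimension grows. The purpose
of this paper is to prove lifting theorems in which $r$ does not appear.

In section 3 we take a line bundle $L$ on $X$ whose restriction to $Z$ is the
pull-back of an ample line bundle on $W$. Theorem (\ref{criterion}) says
that, for $\dim W<\dim Z$, {\sl the morphism $\f$ lifts if and only if $L$ is
nef}. In section 4 we use this to prove our main result, theorem
(\ref{curves}):
\begin{center}
{\sl if $\dim Z\ge4$, every morphism from $Z$ onto a curve lifts to $X$.}
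\end{center}
Thus $X$ and $Z$ have the same fibrations over curves. The essential case is
$W=\Proj^1$, where the Albanese map is of no help. In section 5 we treat bases
of any dimension which are towers of curves; for these, (\ref{sommese}) can be
replaced by $\dim Z-\dim W\ge3$ (theorem (\ref{towers})). Example
(\ref{example}) shows that the bound $\dim Z\ge4$ is optimal and that the
hypothesis on the base cannot be dropped. It also settles a case left doubtful
by Andreatta and Occhetta.

Andreatta and Occhetta \cite[Theorem 3.4]{AO} lifted Fano--Mori contractions
under the assumption that a suitable polarization of $Z$ is the restriction of
an ample line bundle. Beltrametti, de Fernex and Lanteri \cite{BdFL} and de
Fernex and Lau \cite{dFL2} lifted large classes of rationally connected
fibrations satisfying (\ref{sommese}), and \cite{dFL1} treats cases built from
abelian and toric varieties. For ample divisors see the survey \cite{BI}, and
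\cite{Li}, \cite{Liu} for $\Proj^1$-bundles. Our theorems assume nothing about
the fibers or the canonical class.

Extending sections through the infinitesimal neighborhoods of $Z$ is the
classical method of Grothendieck and Sommese. Bounding sections on $X$ by
means of an ample normal bundle goes back to Hartshorne \cite{Ha}. Ottem
\cite{Ot2} and Lau \cite{Lau} used it to bound the numerical dimension of a
divisor by that of its restriction, and theorem (\ref{criterion}) describes
the case of equality when the restriction is semiample. The new point is that
we do not prove that the obstruction groups vanish. We show instead that a
nonzero obstruction class lowers the order of growth of the sections on $X$.

\section{Notations and generalities}

We work over $\C$. Throughout, $X$ is a smooth projective variety of dimension
$n$, and $Z\subset X$ is a smooth connected subvariety of dimension $d\ge1$ and
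codimension $r\ge1$, with ideal sheaf $I$ and normal bundle $N$. We write $Z_l$
for the subscheme defined by $I^l$, so that $I^l/I^{l+1}=S^lN^*$. Numerical
equivalence is denoted by $\equiv$. Restrictions and pull-backs of bundles are
often left out of the notation.

\begin{definition}
$Z$ is {\sf ample} in $X$ if $N$ is ample and the coherent cohomological
dimension of $X\setminus Z$ is at most $r-1$.
\end{definition}

This is equivalent to Ottem's definition \cite[Theorem 5.4]{Ot1}. A smooth
zero locus of the expected dimension of a section of an ample vector bundle is
ample \cite[Proposition 4.5]{Ot1}. From now on $Z$ is assumed to be ample.

\begin{theorem}\label{lef}
{\rm (\cite[Corollaries 5.3, 5.6]{Ot1}, \cite[III.3.4]{Ha},
\cite[Theorem A]{dFL1})}
\begin{enumerate}
\item $H^i(X,\Q)\to H^i(Z,\Q)$ is bijective for $i<d$ and injective for $i=d$.
\item $H^0(X,\mathcal V)=\varprojlim_l H^0(Z_l,\mathcal V)$ for every vector
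bundle $\mathcal V$ on $X$.
\item $Z$ meets every closed subvariety of $X$ of dimension $\ge r$.
\item ${\rm Pic}(X)\to{\rm Pic}(Z)$ is injective if $d\ge2$, and has finite
cokernel if $d\ge3$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{fibers}
Let $\psi:X\to T$ be a morphism with $\psi(Z)=T$ and $\dim T<d$. Let $X'$ be a
connected component of a general fiber. Then $Z'=Z\cap X'$ is nonempty, smooth,
connected and ample in $X'$, with normal bundle $N_{|Z'}$.
\end{lemma}

\begin{proof}
$Z'$ is nonempty by (\ref{lef}.3). By generic smoothness $X'$ is smooth and
meets $Z$ transversally. Since $X'\setminus Z'$ is closed in $X\setminus Z$,
its cohomological dimension is at most $r-1<\dim X'-1$. By \cite[III.3.4]{Ha}
the formal functions on $X'$ along $Z'$ are constant, so $Z'$ is connected.
\end{proof}

\begin{lemma}\label{negative}
Let $M$ be a line bundle on $Z$.
\begin{enumerate}
\item If $\Gamma\subset Z$ is an integral curve with $M\cdot\Gamma\le0$, then
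$H^0(\Gamma,S^kN^*\otimes M)=0$ for all $k\ge1$.
\item If $F\subset Z$ is a smooth subvariety of positive dimension, then
$H^0(F,S^kN^*\otimes M)=0$ for $k\gg0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the normalization of $\Gamma$ the ample bundle $S^kN$ has no nonzero map to
a line bundle of degree $\le0$. The second assertion follows from Serre duality
and the ampleness of $N$.
\end{proof}

We shall use three general results on divisors.

\begin{theorem}\label{bdpp} {\rm \cite[Theorem 2.2]{BDPP}}
A divisor $D$ on $X$ is pseudoeffective if $\mu^*D\cdot A_1\cdots A_{n-1}\ge0$
for every birational morphism $\mu:X'\to X$ from a smooth projective variety
and all very ample divisors $A_1,\dots,A_{n-1}$ on $X'$.
\end{theorem}

\begin{theorem}\label{nakayama}
{\rm (\cite[V.1.11]{Na}; see also \cite[Proposition 3.3.2]{BCHM})}
Let $L$ be a pseudoeffective line bundle on $X$ which is not numerically
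equivalent to an effective $\mathbb R$-divisor. Then there are a line bundle
$G$ and a number $c>0$ such that $h^0(X,G\otimes L^a)\ge ca$ for all $a\gg0$.
\end{theorem}

\begin{theorem}\label{kleiman} {\rm \cite[Theorem 9.6.3]{Kl}}
Let $V$ be an irreducible projective variety of dimension $k\ge2$, and let
$A$ be ample on $V$. A Cartier divisor $D$ with
$D\cdot A^{k-1}=D^2\cdot A^{k-2}=0$ is numerically trivial.
\end{theorem}

\section{Lifting of fibrations}

\begin{statement}\label{setup}
Let $\f:Z\to W$ be a surjective morphism onto a projective variety of dimension
$m$, with $1\le m<d$. Let $H$ be an ample line bundle on $W$, and let $L$ be a
line bundle on $X$ with $L_{|Z}\simeq\f^*H$. If $d\ge3$, such a pair $H,L$
exists for every $\f$, by (\ref{lef}.4).
\end{statement}

\begin{theorem}\label{criterion}
In the set-up (\ref{setup}) the following are equivalent.
\begin{itemize}
\item[i)] $\f$ lifts to a morphism $\phi:X\to W$.
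\item[ii)] $L$ is nef.
\item[iii)] There is a line bundle $G$ on $X$ such that
$\sum_{a=0}^k h^0(X,G\otimes L^a)$ is not $O(k^m)$ as $k\to\infty$.
\end{itemize}
If they hold, then $\phi$ is unique and $L\simeq\phi^*H$.
\end{theorem}

\begin{statement}\label{obstruction}
The three conditions are unchanged if $H$ and $L$ are replaced by a common
power; in iii) one replaces $G$ by a suitable $G\otimes L^j$. So we assume that
$H$ is very ample. Choose $m+1$ sections of $H$ without common zeros, and let
$z_0,\dots,z_m\in H^0(Z,L)$ be their pull-backs. They define a surjective
morphism
$$\rho:Z\longrightarrow\Proj^m,$$
which is $\f$ followed by a finite map. Suppose that the $z_j$ have been
extended to $Z_l$, with $l\ge1$. The sequence
$$0\to S^lN^*\otimes L\to L_{|Z_{l+1}}\to L_{|Z_l}\to0$$
gives {\sf obstructions} $\alpha_0,\dots,\alpha_m\in H^1(Z,S^lN^*\otimes L)$ to
extending them further to $Z_{l+1}$.
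\end{statement}

\begin{lemma}\label{unobstructed}
If the obstructions vanish at every step, then $\f$ lifts.
\end{lemma}

\begin{proof}
By (\ref{lef}.2) the $z_j$ extend to $X$. The common zero locus of the
extensions misses $Z$, and each of its components has dimension at least
$n-m-1\ge r$. By (\ref{lef}.3) it is empty, so $\rho$ extends to
$X\to\Proj^m$. Let $X\to\bar X$ and $Z\to\bar Z$ be the Stein factorizations of
the two maps to $\Proj^m$. Then $\f$ factors through $\bar Z$. The finite map
$\bar Z\to\bar X$ has degree one by (\ref{fibers}), and so it is an
isomorphism, since $\bar X$ is normal. The composition
$X\to\bar X\simeq\bar Z\to W$ lifts $\f$.
\end{proof}

The next lemma shows that an obstruction is always visible on the general
fiber. The choice of a minimal divisor in its proof is in the spirit of
Ramanujam's connectedness arguments.

\begin{lemma}\label{generic}
Let $l\ge1$ and $\mathcal V=S^lN^*\otimes L$. A nonzero class
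$\alpha\in H^1(Z,\mathcal V)$ has nonzero restriction to the general fiber of
$\rho$.
\end{lemma}

\begin{proof}
Let $B\subset\Proj^m$ be the complement of a hypersurface, chosen so that
$R^1\rho_*\mathcal V$ is locally free on $B$ and commutes with base change
there. It is enough to show that $\alpha$ gives a nonzero section of this sheaf
on $B$. Suppose not. Since $B$ is affine, $\alpha$ vanishes on $\rho^{-1}(B)$.
Hence there is an effective divisor $\Delta$ on $Z$, with
$\rho(\Delta)\ne\Proj^m$, such that $\alpha$ maps to zero in
$H^1(Z,\mathcal V(\Delta))$. Take $\Delta$ minimal with this property; it is
not zero.

The class $\alpha$ is the coboundary of a section
$s\in H^0(\Delta,\mathcal V(\Delta)_{|\Delta})$. This section does not vanish
identically on any prime component $\Delta_i$ of $\Delta$. Otherwise it would
come from a section of $\mathcal V(\Delta-\Delta_i)/\mathcal V$, against the
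minimality of $\Delta$.

Put $c=\dim\rho(\Delta)$, so that $c\le m-1\le d-2$. Cut $Z$ with $c$ general
members of $\rho^*|\Ol(1)|$ and with $d-2-c$ general very ample divisors. By
Bertini's theorems we get a smooth irreducible surface $S$. The curve
$\Delta\cap S$ is nonempty and has finite image under $\rho$, while $\rho(S)$
is not a point. Thus $L_{|S}$ is nef, numerically nontrivial and orthogonal to
$\Delta_{|S}$. The Hodge index theorem gives $(\Delta_{|S})^2\le0$. Therefore
some component $\Gamma$ of $\Delta\cap S$ satisfies
$\Delta\cdot\Gamma\le0=L\cdot\Gamma$.

The zero set of $s$ has codimension at least two in $Z$, so it meets $S$ in a
finite set. Hence $s_{|\Gamma}\ne0$, which contradicts (\ref{negative}.1).
\end{proof}

A class in $H^1(F,S^lN^*)$ can be exponentiated to a line bundle on the formal
neighborhood of the zero section of $N_{|F}$. We show that this line bundle has
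no sections, after any twist from $F$, unless the class is zero.

\begin{lemma}\label{exp}
Let $F\subset Z$ be a smooth connected subvariety of positive dimension, $G$ a
line bundle on $Z$, and $\{U_i\}$ an affine cover of $F$. Let $(\beta_{ij})$ be
a cocycle with values in $S^lN^*_{|F}$, $l\ge1$. Suppose that there are series
$$\sigma_i\in\prod_{k\ge0}\Gamma(U_i,S^kN^*\otimes G),$$
not all zero, with $\sigma_i=\exp(\beta_{ij})\,\sigma_j$ on $U_i\cap U_j$. Then
$(\beta_{ij})$ is a coboundary.
\end{lemma}

\begin{proof}
Let $e$ be the lowest degree which occurs in the $\sigma_i$, and let $s_{i,k}$
be the component of $\sigma_i$ of degree $e+kl$. The $s_{i,0}$ glue to a
nonzero section. Fix a rational trivialization of $G_{|F}$ and regard the
$s_{i,k}$ and $\beta_{ij}$ as elements of the function field $K$ of the total
space of $N_{|F}$. The series $f_i(t)=\sum_k s_{i,k}t^k\in K[[t]]$ satisfy
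$f_i(0)\ne0$ and $f_i=\exp(\beta_{ij}t)f_j$. Therefore
$$P(t_1,t_2)=f_i(t_1)\,f_i(t_2)\,f_i(-t_1-t_2)$$
does not depend on $i$. Its coefficients in total degree $k$ are global
sections of $S^{3e+kl}N^*\otimes G^3$ on $F$. By (\ref{negative}.2), $P$ is a
polynomial.

{\bf Claim.} $f_i(t)=p_i(t)\exp(c_it)$, with $p_i\in K[t]$ and $c_i\in K$.

Put $g=f_i'/f_i$. Then
\begin{equation}\label{logder}
\frac1P\,\frac{\partial P}{\partial t_1}=g(t_1)-g(-t_1-t_2).
\end{equation}
Since $P(0,t_2)\ne0$, setting $t_1=0$ shows that $g$ is a rational function.
Now read (\ref{logder}) as an identity of rational functions of $t_1$ over the
algebraic closure of $K(t_2)$. The left side vanishes at infinity and has only
simple poles, with positive integral residues. The poles of $g(t_1)$ are
algebraic over $K$ and those of $g(-t_1-t_2)$ are not, so they cannot cancel.
Hence $g$ has only simple finite poles, with positive integral residues. Its
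polynomial part $g_\infty$ satisfies $g_\infty(t_1)=g_\infty(-t_1-t_2)$, so it
is a constant $c_i\in K$. Thus $g-c_i$ is the logarithmic derivative of a
polynomial, and the claim follows.

Comparing logarithmic derivatives we get $c_i-c_j=\beta_{ij}$. It remains to
see that $c_i$ is regular on the total space of $N_{|U_i}$, for then the
components of degree $l$ of the $c_i$ exhibit $(\beta_{ij})$ as a coboundary.
We may assume $c_i\ne0$. By the claim
$$s_{i,k}=\frac{c_i^k}{k!}\,q(k)$$
for a nonzero polynomial $q$ with coefficients in $K$. Let $v$ be the valuation
of a prime divisor of the total space of $N_{|U_i}$. Its residue field has
characteristic zero, so $v(k!)=0$, and $v(q(k))$ is constant for $k\gg0$. The
$s_{i,k}$ are regular sections, so $v(s_{i,k})$ is bounded below. Hence
$v(c_i)\ge0$, as required.
\end{proof}

\begin{proposition}\label{growth}
If one of the obstructions $\alpha_j$ in (\ref{obstruction}) is nonzero, then
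for every line bundle $G$ on $X$
$$\sum_{a=0}^k h^0(X,G\otimes L^a)=O(k^m).$$
\end{proposition}

\begin{proof}
Let $X^\times={\bf Spec}\bigoplus_{a\in\mathbb Z}L^a$ be the principal
$\C^*$-bundle over $X$ on which the sections of $L$ are functions, and let
$Z^\times$ be the inverse image of $Z$. The fiber of
$$z=(z_0,\dots,z_m):Z^\times\longrightarrow\C^{m+1}\setminus\{0\}$$
over a point $w$ projects isomorphically onto $\rho^{-1}([w])$. Take $w$
general. Then $z$ is smooth along the fiber and, by (\ref{generic}), the fiber
has a connected component $F$ on which some $\alpha_j$ is nonzero. As $L$ is
trivialized on $F$, we have $\alpha_{j|F}\in H^1(F,S^lN^*)$. Note that
$\dim F=d-m>0$.

{\bf Step 1.} {\sl A weighted normal cone.}
Cover $X$ by affine open sets $U_i$, and lift the given extension of $z_j$ to
$Z_l$ to sections $z_j^{(i)}\in\Gamma(U_i,L)$. The differences
$z_j^{(i)}-z_j^{(i')}$ lie in $I^l\otimes L$. Modulo $I^{l+1}$ they form a
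cocycle $(\alpha_j^{ii'})$ representing $\alpha_j$. Put
$u_j^{(i)}=z_j^{(i)}-w_j$.

Near a point of $F$, local equations $x_1,\dots,x_r$ of $Z$ together with
$u_0^{(i)},\dots,u_m^{(i)}$ form a regular sequence which generates the ideal
$J$ of $F$ in $X^\times$. Give the $x$'s weight $1$ and the $u$'s weight $l$,
and let $J_q$ be the ideal generated by the monomials of weight $\ge q$. Since
$u_j^{(i)}-u_j^{(i')}\in I^l$, these ideals are well defined in a neighborhood
of $F$. We obtain a sheaf of graded $\Ol_F$-algebras
$\mathcal B=\bigoplus_qJ_q/J_{q+1}$, in which
$$\mathcal B_{|F\cap U_i}=(S^\bullet N^*)[u_0^{(i)},\dots,u_m^{(i)}],\qquad
u_j^{(i)}-u_j^{(i')}=\alpha_j^{ii'}.$$
Set $E_q=H^0(F,\mathcal B_q\otimes G)$.

{\bf Step 2.} {\sl We have $\sum_{q\le p}\dim E_q=O(p^m)$.}
The derivations $\partial_j=\partial/\partial u_j^{(i)}$ do not depend on $i$.
They act on $\bigoplus_qE_q$ as commuting operators of degree $-l$. Their common
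kernel is $\bigoplus_qH^0(F,S^qN^*\otimes G)$, which has finite dimension by
(\ref{negative}.2). Let $\zeta_j$ act on $M=\bigoplus_qE_q^*$ as the transpose
of $\partial_j$. By the graded Nakayama lemma, $M$ is a finitely generated
module over $\C[\zeta_0,\dots,\zeta_m]$.

Let $c\in\C^{m+1}$ be a point of the support of $M$. A nonzero linear form on
$M/\sum_j(\zeta_j-c_j)M$ is a nonzero element $\sigma\in\prod_qE_q$ with
$\partial_j\sigma=c_j\sigma$ for all $j$. The series
$$\sigma_i=\sigma\cdot\exp\Big(-\sum_jc_ju_j^{(i)}\Big)$$
is killed by all the $\partial_j$, so it belongs to
$\prod_q\Gamma(F\cap U_i,S^qN^*\otimes G)$. Moreover
$\sigma_{i'}=\exp(\sum_jc_j\alpha_j^{ii'})\,\sigma_i$. Lemma (\ref{exp}) gives
$$\sum_jc_j\,\alpha_{j|F}=0\quad\text{in }H^1(F,S^lN^*).$$
Since some $\alpha_{j|F}$ is nonzero, the support of $M$ lies in a proper
linear subspace of $\C^{m+1}$. So $M$ has Krull dimension at most $m$, which
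proves the estimate.

{\bf Step 3.} {\sl Conclusion.}
The space $V_k=\bigoplus_{a=0}^kH^0(X,G\otimes L^a)$ is contained in
$H^0(X^\times,G)$. It is the space of sections of $G\otimes\Ol(k)$ on the
compactification $\Proj(\Ol_X\oplus L)$ of $X^\times$. The multiplicity of a
divisor at a point is at most its degree in a fixed projective embedding. So
there is an integer $b$, independent of $k$, such that every nonzero element of
$V_k$ vanishes along $F$ to order less than $b(k+1)$. Since
$J_{lq}\subset J^q$, no such element lies in $J_p\otimes G$ for $p=lb(k+1)$.
Filtering $V_k$ by the ideals $J_q$ we get
$\dim V_k\le\sum_{q<p}\dim E_q=O(k^m)$.
\end{proof}

\begin{proof}[Proof of theorem (\ref{criterion})]
If $\phi$ lifts $\f$, then $L\simeq\phi^*H$ by (\ref{lef}.4). Thus i) implies
ii).

Assume ii), and let $A$ be ample on $X$. The subvariety $Z$ is a component of a
complete intersection of $r$ members of a multiple of $|A|$, and
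$L^m\cdot A^{d-m}\cdot Z>0$. As $L$ is nef, $L^m\cdot A^{n-m}>0$. By Fujita's
vanishing theorem \cite[1.4.35]{Laz}, for $b\gg0$ and all $a\ge0$ we have
$h^0(A^b\otimes L^a)=\chi(A^b\otimes L^a)$. The coefficient of $a^m$ in this
polynomial is itself a polynomial in $b$, whose leading coefficient is a
positive multiple of $L^m\cdot A^{n-m}$. So for large $b$ the degree in $a$ is
at least $m$, and iii) holds with $G=A^b$.

If iii) holds, all the obstructions vanish by (\ref{growth}), and i) follows
from (\ref{unobstructed}).

Finally, $Z$ is covered by curves on which $L$ has degree zero. By
(\ref{negative}.1), $H^0(Z,S^kN^*\otimes L)=0$ for $k\ge1$, so a section of $L$
on $X$ is determined by its restriction to $Z$. Therefore two liftings pull
back the sections of the very ample bundle $H$ in the same way, and they
coincide.
\end{proof}

\section{Fibrations over curves}

When $W$ is a curve and $d\ge4$, the Lefschetz theorem gives $L^2=0$ on $X$.
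This alone forces $L$ to have some positivity, up to sign.

\begin{proposition}\label{square}
Let $D$ be a divisor on $X$ with $D^2=0$ in $H^4(X,\Q)$. Then $D$ or $-D$ is
pseudoeffective.
\end{proposition}

\begin{proof}
We may assume $D\not\equiv0$. Let $\mu:X'\to X$ and $A_1,\dots,A_{n-1}$ be as
in (\ref{bdpp}), and put $D'=\mu^*D$. We claim that
\begin{equation}\label{nonzero}
D'\cdot A_1\cdots A_{n-1}\ne0 .
\end{equation}
Otherwise, on a smooth surface $S$ cut out by members of
$|A_2|,\dots,|A_{n-1}|$, the divisor $D'$ has square zero and is orthogonal to
$A_1$. Then $D'_{|S}\equiv0$ by the Hodge index theorem, and $D'\equiv0$ by the
Lefschetz hyperplane theorem. This is a contradiction.

The sign of (\ref{nonzero}) does not depend on the $A_i$. Indeed, if replacing
$A_i$ by $A_i'$ changed it, a positive integral combination of $A_i$ and $A_i'$
would violate (\ref{nonzero}).

Fix a very ample divisor $A$ on $X$, and change the sign of $D$ if necessary so
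that $D\cdot A^{n-1}>0$. Then $D'\cdot(b\mu^*A+A_1)^{n-1}>0$ for $b\gg0$. So
(\ref{nonzero}) is positive for every $X'$ and all $A_i$, and (\ref{bdpp})
applies.
\end{proof}

\begin{theorem}\label{curves}
Let $Z$ be a smooth ample subvariety of $X$, of any codimension, with
$\dim Z\ge4$. Then every morphism $\f:Z\to W$ onto a projective curve lifts
uniquely to $X$.
\end{theorem}

\begin{proof}
Uniqueness is part of (\ref{criterion}). For existence we may pass to the Stein
factorization, and assume that $W$ is smooth and $\f$ has connected fibers.
Choose $H$ and $L$ as in (\ref{setup}). The class $L^2$ vanishes in
$H^4(Z,\Q)$, hence in $H^4(X,\Q)$ by (\ref{lef}.1).

{\bf Claim.} Let $D$ be a prime divisor of $X$, and let $\Gamma$ be a general
member of a family of integral curves covering $Z$. Then $D\cdot\Gamma\ge0$,
and equality implies $D\cap\Gamma=\emptyset$.

This is clear if $D$ does not contain $Z$. If $D$ has multiplicity $k\ge1$
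along $Z$, its equation gives a nonzero section of $S^kN^*\otimes\Ol(D)$ on
$Z$. This section is nonzero on $\Gamma$, so $D\cdot\Gamma>0$ by
(\ref{negative}.1). The claim is proved.

Apply the claim first to complete intersections of very ample divisors of $Z$.
All pseudoeffective divisors of $X$ are nonnegative on these curves, and $L$ is
positive on them. So $-L$ is not pseudoeffective. By (\ref{square}), $L$ is
pseudoeffective.

If $L$ is not numerically equivalent to an effective $\mathbb R$-divisor, then
(\ref{nakayama}) shows that condition iii) of (\ref{criterion}) holds with
$m=1$, and we are done.

So let $L\equiv\sum c_iD_i$, with $D_i$ prime divisors and $c_i>0$. Apply the
claim to complete intersection curves $\Gamma$ in the general fibers of $\f$.
Since $L\cdot\Gamma=0$, we get $D_i\cdot\Gamma=0$ and
$D_i\cap\Gamma=\emptyset$ for every $i$. Hence $D_i$ misses the general fiber
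of $\f$. It follows that the class $L\cdot D_i$ vanishes in $H^4(Z,\Q)$, and so
in $H^4(X,\Q)$. For an ample divisor $A$ on $X$ we obtain
$$L\cdot A^{n-2}\cdot D_i=L^2\cdot A^{n-3}\cdot D_i=0 .$$
By (\ref{kleiman}), $L$ is numerically trivial on each $D_i$. It is nonnegative
on every curve not contained in $\bigcup D_i$. Thus $L$ is nef, and $\f$ lifts
by (\ref{criterion}).
\end{proof}

\begin{corollary}
If $\dim Z\ge4$ and $W$ is a smooth projective curve, restriction gives a
bijection between the surjective morphisms with connected fibers $X\to W$ and
those $Z\to W$.
\end{corollary}

\begin{proof}
By (\ref{lef}.3), a surjective morphism $X\to W$ remains surjective on $Z$. By
(\ref{fibers}) its general fiber is connected if and only if the general fiber
of its restriction is. Now apply (\ref{curves}).
\end{proof}

\begin{example}\label{example}
Let $m,f,r$ be positive integers with $f\le r$ and $f\le m+1$. We construct an
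ample vector bundle $\mathcal E$ of rank $r$ on $X=\Proj^f\times\Proj^{m+r}$,
with a section vanishing on $Z\simeq\Proj^f\times\Proj^m$, such that the
projection $Z\to\Proj^m$ does not lift.

Let $V=\C^{m+r+1}$ and $a\ge m+r$. Since $f\le r$, a general matrix of forms of
degree $a$ gives an exact sequence of vector bundles on $\Proj^f$
$$0\to\Ol(-a)^{\oplus(m+1)}\to V\otimes\Ol\to Q\to0 .$$
A nonzero $\lambda\in V^*$ determines an $(m+1)$-tuple of forms of degree $a$.
Their common zero set is the fiber over $[\lambda]$ of the morphism from
$\Proj(Q)$ defined by the sections in $V$.

The tuples with infinitely many common zeros form a cone of codimension at
least $a+1$. Indeed, one of the first $f$ forms of such a tuple must vanish on
a positive dimensional component of the intersection of the preceding ones, and
this imposes at least $a+1$ conditions. As $\dim V^*\le a+1$, for a general
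matrix no nonzero $\lambda$ gives a tuple in this cone. So the morphism from
$\Proj(Q)$ is finite, and $Q$ is ample.

Let $\Proj^{m+r}$ be the space of lines in $V$. The bundle
$\mathcal E=Q\boxtimes\Ol(1)$ is ample on $X$, and the composition
$\Ol(0,-1)\to V\otimes\Ol\to Q$ is a section of it. Its zero locus $Z$ is the
bundle of lines in $\Ol(-a)^{\oplus(m+1)}$, that is $\Proj^f\times\Proj^m$. The
pull-back to $Z$ of $\Ol_{\Proj^m}(1)$ is the restriction of $L=\Ol(-a,1)$.
This is not nef, so the projection does not lift.
\end{example}

\begin{remark}
Taking $m=1$ and $f=2$ shows that theorem (\ref{curves}) fails for $\dim Z=3$
in every codimension $r\ge2$. Here $Z=\Proj^1\times\Proj^2$, the manifold $X$
is a $\Proj^{r+1}$-bundle over $\Proj^2$, and $\mathcal E$ is
$\Ol(1)^{\oplus r}$ on the fibers. This is case 2 of
\cite[Proposition 4.9]{AO}, whose occurrence was left open there. For
$Z=\Proj^1\times\Proj^{d-1}$ with $d\ge4$ that case does not occur, because a
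$\Proj^{r+1}$-bundle over $\Proj^{d-1}$ has no morphism onto $\Proj^1$.
\end{remark}

\section{Towers of curves}

Since the obstructions are detected on a general fiber, lifting can be checked
fiberwise over an intermediate base.

\begin{proposition}\label{fiberwise}
In the set-up (\ref{setup}), let $\tau:W\to T$ be a surjective morphism with
$\dim T<m$, and assume that $\tau\circ\f$ lifts to $\psi:X\to T$. Assume also
that, for every connected component $X'$ of a general fiber of $\psi$, the
restriction of $\f$ to $Z'=Z\cap X'$ extends to a morphism $\phi':X'\to W$.
Then $\f$ lifts.
\end{proposition}

\begin{proof}
We use the notation of (\ref{obstruction}). By (\ref{fibers}), $Z'$ is ample in
$X'$, and $\dim Z'\ge2$. So $L_{|X'}\simeq\phi'^*H$ by (\ref{lef}.4), and each
$z_{j|Z'}$ extends to a section $z_j'\in H^0(X',L)$.

Suppose that $z_j$ has been extended to $Z_l$. The subvariety $Z'$ is covered
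by curves on which $L$ has degree zero, so $H^0(Z',S^kN^*\otimes L)=0$ for
$k\ge1$ by (\ref{negative}.1). Hence the extension agrees with $z_j'$ on
$Z_l\cap X'$. As $z_j'$ is defined on all of $X'$, the obstruction $\alpha_j$
restricts to zero on $Z'$.

Every connected component of a general fiber of $\rho$ lies in such a $Z'$. So
$\alpha_j=0$ by (\ref{generic}), and we conclude by (\ref{unobstructed}).
\end{proof}

\begin{definition}
A projective variety $W$ of dimension $m\ge1$ is a {\sf tower of curves} if
there are surjective morphisms of projective varieties
$W=W_m\to W_{m-1}\to\dots\to W_1$ with $\dim W_j=j$.
\end{definition}

No condition is imposed on the fibers or on the singularities. Every surface
fibered over a curve is a tower of curves, and every projective variety of
positive dimension becomes one after a blow-up.

\begin{theorem}\label{towers}
Let $Z$ be a smooth ample subvariety of $X$, of any codimension, and let
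$\f:Z\to W$ be a morphism onto a tower of curves. If $\dim Z-\dim W\ge3$, then
$\f$ lifts uniquely to $X$.
\end{theorem}

\begin{proof}
We use induction on $m=\dim W$. The case $m=1$ is (\ref{curves}). For $m\ge2$
the composition $Z\to W_{m-1}$ lifts to $\psi:X\to W_{m-1}$ by induction. Let
$X'$ be a connected component of a general fiber of $\psi$. Then $Z'=Z\cap X'$
is smooth and ample in $X'$, of dimension $d-m+1\ge4$, and $\f(Z')$ is a curve.
By (\ref{curves}), $\f_{|Z'}$ extends to $X'$. Hence $\f$ lifts by
(\ref{fiberwise}), and the lifting is unique by (\ref{criterion}).
\end{proof}

\begin{remark}
Example (\ref{example}) with $m=2$ and $f=r=3$ shows that the theorem is false
for $W=\Proj^2$.
\end{remark}

\section{Some final considerations}

Example 2.5 in the arXiv version of \cite{dFL2} asserts that for all $r$ and
$s$ there is an ample embedding of $\Proj^r\times\Proj^s$, of codimension $r$,
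for which the projection to $\Proj^s$ does not lift. For $s=1$ and $r\ge3$ this
would contradict theorem (\ref{curves}). However, the sequence
$$0\to\Ol^{\oplus r}\to\Ol(r+1)^{\oplus(r+1)}\to\Ol(2r+1)\to0$$
on which that example rests is not exact, as the first Chern classes show.
Example (\ref{example}) provides such embeddings for $s\ge r-1$.

For an arbitrary base of dimension $m\ge2$, theorem (\ref{criterion}) reduces
the lifting problem to the nefness of $L$, but we do not obtain a sufficient
condition in terms of dimensions alone. It is natural to ask whether $\f$
always lifts when
$$\dim Z\ge2m+2 .$$
This is the range in which (\ref{lef}.1) gives $L^{m+1}=0$ on $X$. Example
(\ref{example}) with $f=m+1$ shows that no smaller bound can hold in all
codimensions. Theorem (\ref{curves}) answers the question for $m=1$, and
theorem (\ref{towers}) answers it for towers of curves. We leave it open for
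$W=\Proj^m$ with $m\ge2$, where we have no substitute for proposition
(\ref{square}).

\end{document}
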